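\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sd}{{\mathsf d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
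\numberwithin{equation}{section}
\begin{document}
\title{Semi-classical limit of the spectrum of Dirichlet Laplacians on path spaces over bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cD$ be a relatively compact open subset of a complete Riemannian manifold, and let $-L_\la$ be the Ornstein-Uhlenbeck operator with the Dirichlet boundary condition on the paths from $x$ to $y$ in $\cD$. The underlying measure is the pinned Brownian motion measure with variance parameter $\la^{-1}$. Suppose that every geodesic ray from $y$ leaves $\overline\cD$ and that no geodesic from $x$ to $y$ in $\overline\cD$ touches the boundary. We prove that the whole spectrum of $-L_\la/\la$ converges, as $\la\to\infty$, to the union of the spectra of the harmonic oscillators given by the Hessian of the energy at these geodesics. This covers multiplicities, the essential spectrum, and non-minimal and degenerate geodesics. No condition on curvature, convexity or the cut-locus is needed. If some rays from $y$ stay in $\overline\cD$, the same holds below an explicit threshold, and an example shows that it can fail above it.
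\end{abstract}

\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $n$, let $\cD\subset M$ be open and relatively compact, and let $x,y\in\cD$. The space $P_{x,y}(M)$ of continuous paths $\gamma:[0,1]\to M$ from $x$ to $y$ carries the pinned Brownian motion measure $\nu^\la_{x,y}$. It is built from $p(t/\la,\cdot,\cdot)$, where $p$ is the kernel of $e^{t\Delta/2}$. The $H$-derivative of the Levi-Civita connection defines a Dirichlet form in $L^2(\nu^\la_{x,y})$. We write $-L_\la$ for its generator with the Dirichlet boundary condition on the set $P_{x,y}(\cD)$ of paths that stay in $\cD$. Formally $\nu^\la_{x,y}$ has the density $\exp(-\frac\la2\int_0^1|\dot\gamma|^2dt)$. The finite dimensional theory \cite{simon} therefore suggests that $-L_\la/\la$ is close, for large $\la$, to a direct sum of harmonic oscillators, one for each geodesic from $x$ to $y$.

Eberle \cite{eberle3} gave rough bounds for local spectral gaps. Aida \cite{aida11} proved that the generalized second lowest eigenvalue of $-L_\la/\la$ tends to the bottom of the spectrum of the Hessian of the energy at the minimal geodesic. He assumed that $\cD$ is a ball centered at $y$, that $\overline\cD$ misses the cut-locus of $y$, and that
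\begin{equation}\label{hessian condition}
\inf_{z\in\cD}\nabla^2\tfrac12d(z,y)^2>\tfrac12 .
\end{equation}
In \cite{aida15} he remarked that (\ref{hessian condition}) might be merely technical. There he also treated the whole path space over certain rotationally symmetric manifolds with a pole. Higher eigenvalues and non-minimal geodesics appear in his recent paper \cite{aida25}, for compact Lie groups with the right invariant connection. That paper determines the limit of the discrete spectrum away from the essential spectrum of the oscillators. It leaves open both the behavior near the essential spectrum and the case of general manifolds. For fixed $\la$, the spectral gap on the whole loop space can fail \cite{eberle1}, while over round spheres a log-Sobolev inequality holds \cite{lin-wu}.

In this paper we prove the harmonic approximation on an arbitrary manifold, for the essential as well as the discrete spectrum. It holds below a threshold $\kappa_\infty$ determined by the long geodesics in $\overline\cD$ that end at $y$. The threshold is infinite when all rays from $y$ leave $\overline\cD$. In particular, the theorem of \cite{aida11} holds without (\ref{hessian condition}) and extends to the whole spectrum.

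The proof has two main ingredients. Near a geodesic, we iterate a Clark-Ocone-Haussmann (COH) formula to show that functions of bounded energy are almost contained in finitely many Wiener chaoses. This gives convergence of resolvents in operator norm. Away from geodesics, we apply the local estimate on all dyadic time intervals at once, which takes the place of a global log-Sobolev inequality.

Several tools come from earlier work. The use of a COH formula in this problem is due to \cite{aida11}, and conditioning on short pieces of a path is used in \cite{eberle3}. Our reference process is a variant of the semi-classical bridge of Elworthy and Truman \cite{et,li}, written in the moving normal coordinates of \cite{tw}. Differentiation of It\^o integrals on path spaces is studied in \cite{cm,el}.

Section 2 states the results. Section 3 develops the chaos estimates, and Section 4 derives from them the harmonic approximation in a tube around a geodesic. Section 5 contains the estimate outside the tubes. Section 6 gives the proof of the main theorem and the counterexample.

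\section{Statement of results}

The problem depends only on a neighborhood of $\overline\cD$ (see \cite[Section 2]{aida11}), and such a neighborhood embeds isometrically in a closed manifold of the same dimension. So in the definitions and proofs we may take $M$ to be closed. The case $\cD=M$ is allowed.

Let $H=H^1_0([0,1],\RR^n)$ with $|h|^2=\int_0^1|\dot h|^2dt$. Let $\tau_t:\RR^n\to T_{\gamma(t)}M$ be a stochastically parallel orthonormal frame. For $F=f(\gamma(t_1),\dots,\gamma(t_m))$, define $DF\in H$ by $(DF,h)=\sum_i\ip{\grad_if}{\tau_{t_i}h(t_i)}$. This operator is closable \cite{driver,hsu97}, and $H^{1,2}$ denotes the domain of its closure. We write $\|\cdot\|$ for $L^2$-norms and operator norms, and put
$$\|F\|_\la^2=\la^{-1}\|DF\|^2+\|F\|^2 .$$
For an open set $\cO\subset P_{x,y}(M)$, let $H^{1,2}_0(\cO)$ consist of the $F\in H^{1,2}$ that vanish a.e.\ outside $\cO$. Let $\cL^\la_\cO$ be the self-adjoint operator in $L^2(\cO,\nu^\la_{x,y})$ of the form $\la^{-1}\|DF\|^2$ on this space. Our object is
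$$\cL^\la=\cL^\la_{P_{x,y}(\cD)}=-L_\la/\la .$$
Normalizing the measure does not change it. The generalized $k$-th lowest eigenvalue of $-L_\la$ is
$$e^\la_k=\sup_{G_1,\dots,G_{k-1}\in L^2}\inf\left\{\|DF\|^2~\middle|~F\in H_0^{1,2}(P_{x,y}(\cD)),\ \|F\|=1,\ F\perp G_1,\dots,G_{k-1}\right\}.$$

Geodesic segments are parametrized by $[0,1]$. For a geodesic $c$, let $R_c(t)$ be the matrix of $R(\cdot,\dot c)\dot c$ in a parallel orthonormal frame. For a continuous path $w$ in $\RR^n$, define $T_cw\in H$ by
$$(T_cw,h)=-\int_0^1\ip{R_c(t)w(t)}{h(t)}dt .$$
On $H$ the operator $T_c$ is symmetric and of trace class, and $I+T_c$ is the Hessian of the energy at $c$. Let $\mu_i$ $(i\ge1)$ be the eigenvalues of $I+T_c$, and set
$$\kappa(c)=\sum_{\mu_i<0}|\mu_i| .$$
This is a continuous function of $c$. We call $c$ degenerate if some $\mu_i$ vanishes, that is, if its end points are conjugate along $c$. In that case put $\Sigma_c=[\kappa(c),\infty)$. Otherwise let $\Sigma_c$ be the set of numbers
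\begin{equation}\label{levels}
\kappa(c)+\sum_ik_i|\mu_i|,\qquad k_i\in\{0,1,2,\dots\},\quad\sum_ik_i<\infty .
\end{equation}
This set is closed, because $\mu_i\to1$ and $1$ is itself an eigenvalue (take $h$ tangent to $c$).

Let $\cG$ be the set of geodesics from $x$ to $y$ in $\overline\cD$, and let $\Sigma=\bigcup_{c\in\cG}\Sigma_c$. For an interval $J$, put $N(J)=\infty$ if $J$ meets $\Sigma_c$ for some degenerate $c\in\cG$. Otherwise let $N(J)$ be the number of pairs $(c,(k_i))$, with $c\in\cG$ nondegenerate, for which (\ref{levels}) lies in $J$. With $\inf\emptyset=\infty$, define
\begin{align*}
e_k&=\inf\{E~|~N([0,E])\ge k\}\qquad(k\ge1),\\
\kappa_\infty&=\lim_{L\to\infty}\inf\{\kappa(c)~|~c\text{ is a geodesic in }\overline\cD\text{ of length}\ge L,\ c(1)=y\}.
\end{align*}

\begin{assumption}\label{assumption}
Every $c\in\cG$ is contained in $\cD$.
\end{assumption}

\begin{thm}\label{main theorem}
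Under Assumption~$\ref{assumption}$ the following hold.

\noindent$(1)$ Let $E<\kappa_\infty$. If $E\in\Sigma$, then $\operatorname{dist}(E,\spec\cL^\la)\to0$ as $\la\to\infty$. If $E\notin\Sigma$, then a fixed neighborhood of $E$ is disjoint from $\spec\cL^\la$ for all large $\la$.

\noindent$(2)$ Let $E_1<E_2<\kappa_\infty$ and $E_1,E_2\notin\Sigma$. For all large $\la$, the spectral projection of $\cL^\la$ for $(E_1,E_2)$ has rank $N((E_1,E_2))$, whether this is finite or infinite.

\noindent$(3)$ For every $k\ge1$,
$$\lim_{\la\to\infty}\min\left(\frac{e^\la_k}\la,\kappa_\infty\right)=\min(e_k,\kappa_\infty).$$
\end{thm}

\begin{cor}\label{corollary}
$(1)$ If every geodesic ray from $y$ leaves $\overline\cD$, or if the Ricci curvature is positive on $\overline\cD$, then $\kappa_\infty=\infty$. Theorem~$\ref{main theorem}$ then describes the whole spectrum.

\noindent$(2)$ Let $\cD$ be a ball centered at $y$ which contains $x$ and whose closure misses the cut-locus of $y$. Then Assumption~$\ref{assumption}$ holds, $\kappa_\infty=\infty$, and $\cG$ consists of the minimal geodesic $c_{x,y}$ alone. In particular,
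$$\lim_{\la\to\infty}\frac{e^\la_2}{\la}=e_0:=\inf\spec(I+T_{c_{x,y}}).$$
If $e_0<1$ and $e_0$ has multiplicity $m$, then $e^\la_2,\dots,e^\la_{m+1}$ belong to the discrete spectrum for large $\la$, and each is $\la e_0+o(\la)$.
\end{cor}

The restriction to energies below $\kappa_\infty$ cannot be omitted.

\begin{pro}\label{counterexample}
There are a smoothly bounded, relatively compact domain $\cD$ in a three dimensional manifold of nonpositive curvature, and $x,y\in\cD$, such that $\cG=\emptyset$ but $e_1^\la\le3\la$ for all large $\la$.
\end{pro}

\begin{rem}
(1) Corollary~\ref{corollary} (2) contains the main theorem of \cite{aida11}. Its last assertion confirms the discreteness expected in \cite[Remark 3]{aida11}. On the unit sphere, (\ref{hessian condition}) forces the radius of the ball to be less than $1.17$, whereas the corollary allows any radius less than $\pi$.

(2) If all $c\in\cG$ are nondegenerate, Theorem~\ref{main theorem} (2) shows that below $\kappa_\infty$ the essential spectrum of $\cL^\la$ converges to $1+\Sigma$.

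(3) We obtain no rate of convergence, and we do not describe the spectrum above a finite $\kappa_\infty$.
\end{rem}

We now fix notation and recall some standard facts. Let $d_\infty$ be the uniform distance between paths. The tube $\cT(c,\eta)$ is the set of paths $\gamma$ with the same end points as $c$ and $d_\infty(\gamma,c)<\eta$. Fix a smooth $\theta:\RR\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For a closed interval $I\subset[0,1]$, let $\gamma^I$ be $\gamma|_I$ reparametrized affinely by $[0,1]$. Let $D_IF$ be the projection of $DF$ onto the elements of $H$ supported in $I$. These subspaces are orthogonal for intervals with disjoint interiors.

\begin{itemize}
\item[(F1)] The product and chain rules hold in $H^{1,2}$, and $DF=0$ a.e.\ on $\{F=0\}$.
\item[(F2)] A bounded function $\chi$ that is $K$-Lipschitz for $d_\infty$ lies in $H^{1,2}$, and $|D_I\chi|\le K|I|^{1/2}$. Indeed, $\chi=\inf_k\{\chi(\gamma_k)+Kd_\infty(\cdot,\gamma_k)\}$ for a dense sequence $(\gamma_k)$. Each $d_\infty(\cdot,\gamma_k)$ is a countable supremum of Lipschitz cylindrical functions, and the bound $|(D\chi,h)|\le K\|h\|_\infty$ passes to weak limits.
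\item[(F3)] Given $\gamma$ outside the interior of $I=[s,t]$, the law of $\gamma^I$ is $\nu^{\la/|I|}_{\gamma(s),\gamma(t)}$. Almost every section $F^I$ of $F\in H^{1,2}$ lies in the corresponding Sobolev space, and
$$(\la/|I|)^{-1}|DF^I|^2=\la^{-1}|D_IF|^2 .$$
For cylindrical functions this follows from the Markov property and scaling. It extends by Fubini's theorem.
\item[(F4)] Uniformly for $z$ in a ball around $y$ of radius less than the injectivity radius,
$$p(t,z,y)=(2\pi t)^{-n/2}e^{-d(z,y)^2/2t}\,(u(z)+O(t))\qquad(t\to0),$$
where $u$ is smooth and $u(y)=1$ \cite[Chapter 5]{hsu}.
\end{itemize}

\section{Semi-classical bridge along a geodesic and Wiener chaos}

In this section and the next, $c$ is any geodesic of length at most $L$, its end points are called $x$ and $y$, and $\ep=\la^{-1/2}$. Constants depend only on $M$, $L$ and their subscripts.

Let $e(t)$ be a parallel orthonormal frame along $c$. Put $v=e(t)^{-1}\dot c(t)$ and $\Psi_t(X)=\exp_{c(t)}(e(t)X)$. We describe a point $z$ near $c(t)$ by $X=\Psi_t^{-1}(z)$. Let $g(t,X)$ be the matrix of the metric, and let $\zeta(t,X)$ be the time derivative of $X$ at fixed $z$. Put $Qw=R(w,X)X$.

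The vectors $d\Psi_t(X)w$ and $\partial_t\Psi_t(X)$ are end values of Jacobi fields with initial data $(0,w)$ and $(v,0)$. In a parallel frame they equal $(I-Q/6)w$ and $(I-Q/2)v$ up to $O(|X|^3)$. Together with the Gauss lemma and the first variation formula, this gives
\begin{equation}\label{expansions}
\begin{gathered}
g=I-\tfrac13Q+O(|X|^3),\qquad\zeta=-(I-\tfrac13Q)v+O(|X|^3),\\
gX=X,\qquad\ip\zeta X=-\ip vX .
\end{gathered}
\end{equation}
Define functions of $(t,z)$ by
$$\phi=\frac{|X-(1-t)v|^2}{2(1-t)},\qquad j=-\frac14\log\det g,\qquad\psi=(1-t)^{-n/2}e^{j-\phi/\ep^2},$$
and let $V=\psi^{-1}(\partial_t+\frac{\ep^2}2\Delta)\psi$. Then $V=\ep^{-2}V_0+V_1+\ep^2V_2$, where by (\ref{expansions})
\begin{align}
V_0&=-\partial_t\phi+\tfrac12|\grad\phi|^2=\ip\zeta v+\tfrac12|v|^2+\tfrac12\ip{g^{-1}v}v\nonumber\\
&=\tfrac12\ip{R_c(t)X}X+O(|X|^3),\label{V0}\\
V_1&=\frac n{2(1-t)}-\tfrac12\Delta\phi-\ip{\grad\phi}{\grad j}+\partial_tj,\nonumber\\
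V_2&=\tfrac12(\Delta j+|\grad j|^2).\nonumber
\end{align}
Since $\Delta\frac12|X|^2=n-2\partial_Xj$, where $\partial_X$ is the derivative in the direction $X$, the terms of $V_1$ containing $(1-t)^{-1}$ cancel. So all $V_i$ are smooth up to $t=1$.

Let $\sigma=g^{-1/2}$. In our coordinates, the diffusion from $x$ with generator $\frac{\ep^2}2\Delta+\ep^2\grad\log\psi$ is $X=\ep\xi$, where
\begin{equation}\label{sde}
d\xi_t=\sigma(t,X_t)dW_t-\frac{\xi_t}{1-t}dt+\ep^{-1}\beta(t,X_t)dt,\qquad\xi_0=0 .
\end{equation}
Here $W$ is a standard Brownian motion, and $\beta=\beta_0+\ep^2\beta_1$ with $\beta_1$ smooth and $\beta_0=\zeta+g^{-1}v=O(|X|^2)$. Let $\Gamma$ denote the Christoffel symbols of $g(t,\cdot)$, and put $\omega(w)=\sigma^{-1}(\partial_w\sigma+\Gamma(w,\sigma\,\cdot))$. The parallel frame along $\Psi_t(X_t)$ is $d\Psi_t\,\sigma U_t$, where
\begin{equation}\label{U}
dU=-\omega(\circ dX)U-\omega_0U\,dt,\qquad U_0=I .
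\end{equation}
The matrices $\omega(w)$ and $\omega_0(t,X)$ are the components of the connection form in the orthonormal frame $d\Psi_t\,\sigma$, so they are skew-symmetric. Since $e(t)$ is parallel, $\omega_0(t,0)=0$.

To extend these objects to $\RR^n$, take a small $r>0$. Replace $g$ by $I+\theta(|X|/r)(g-I)$, and define $\sigma,\Gamma,\omega$ from the new $g$. Multiply $\beta$, $V$ and $\omega_0$ by $\theta(|X|/r)$. With $C$ independent of $r$,
\begin{equation}\label{coefficients}
\begin{aligned}
|\sigma-I|+|\partial_t\sigma|+|\beta_0|&\le C|X|^21_{\{|X|\le2r\}},\\
|\Gamma|+|\omega|+|\omega_0|+|\partial\beta_0|&\le C|X|1_{\{|X|\le2r\}}.
\end{aligned}
\end{equation}
From now on $\xi$ and $U$ solve (\ref{sde}) and (\ref{U}) with these coefficients, on the Wiener space with measure $P$ and filtration $(\fF_t)$. We include the case $\ep=0$. There $X=0$, $\sigma=U=I$, and $\xi$ is the Brownian bridge $\xi^0_t=(1-t)\int_0^t(1-s)^{-1}dW_s$.

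Call a process $h$ admissible if it is adapted, has paths in $H$, and $|h|$ is bounded. For such $h$ put $Y=\sigma Uh$. By (\ref{U}),
$$dY=-\Gamma(\circ dX,Y)+\{\sigma U\dot h+(\partial_t\sigma-\sigma\omega_0)Uh\}dt .$$
Pass to It\^o form, and use the symmetry of $\Gamma$ in the martingale part. This gives
\begin{gather}
dY=\ep(\partial_Y\sigma)dW-\frac Y{1-t}dt+\partial_Y\beta\,dt+\sigma\{Sh\,dt-\ep\omega(Y)dW\},\label{Y}\\
(Sh)(t)=U_t\left(\dot h(t)+\frac{(I+K_t)h(t)}{1-t}\right).\nonumber
\end{gather}
Here $K_t$ is an adapted matrix that does not depend on $h$. By (\ref{coefficients}),
$$|K_t|\le C|X_t|1_{\{|X_t|\le2r\}}+C_r\ep^2 .$$

The operator $S_0h=\dot h+h/(1-t)$ is unitary from $H$ onto $L^2([0,1],\RR^n)$. Hardy's inequality gives $\|h/(1-t)\|_{L^2}\le2|h|$. We take $r$, and then $\ep$, so small that $|K_t|\le1/4$. Then $S$ is invertible, and
\begin{equation}\label{S bounds}
\|S\|\le2,\qquad\|S^{-1}\|\le2 .
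\end{equation}
The path $S^{-1}\varphi$ solves a linear ordinary differential equation starting from $0$. Hence it is adapted if $\varphi$ is, and it vanishes on $[0,s]$ if $\varphi$ does.

Let $\|\cdot\|_{1/4}$ be the H\"older norm of order $1/4$ for paths starting at $0$. Put
$$\cN=1+\|\xi\|_{1/4}+\ep^{-1}\|U-I\|_\infty,$$
omitting the last term when $\ep=0$. The next lemma fixes $r$ for the rest of Sections 3 and 4.

\begin{lem}\label{moments}
If $r$ is small enough, the following hold for all small $\ep$.

\noindent$(1)$ $\xi_1=0$, $\EE[e^{\cN^2/C}]\le2$ and $\EE[\|\xi-\xi^0\|_\infty^4]\le C\ep^4$. Moreover,
\begin{equation}\label{closeness}
\|\sigma-I\|_\infty+\|\sigma U-I\|_\infty+\|S-S_0\|\le C\ep\cN .
\end{equation}

\noindent$(2)$ Let $\ep>0$ and $\rho=\exp\int_0^1V(t,X_t)dt$. Under the identification $\gamma(t)=\Psi_t(X_t)$, we have $d\nu^\la_{x,y}=A\rho\,dP$ on $\cT(c,r)$, where $A=A(c,\ep)>0$ is a constant.
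\end{lem}

\begin{proof}
(1) Let $B_t=\int_0^t\sigma dW+\ep^{-1}\int_0^t\beta ds$. Then
$$\xi_t=(1-t)B_t+(1-t)\int_0^t\frac{B_t-B_s}{(1-s)^2}ds .$$
So $|\xi_t|\le C(1-t)^{1/4}\|B\|_{1/4}$, and then (\ref{sde}) gives $\|\xi\|_{1/4}\le C\|B\|_{1/4}$. We have $\ep^{-1}|\beta|\le Cr|\xi|+C\ep$. For small $r$ it follows that
$$\|\xi\|_{1/4}\le C\Bigl\|\int_0^\cdot\sigma dW\Bigr\|_{1/4}+C .$$
The $1/4$-H\"older norm of an It\^o integral with bounded integrand has a Gaussian tail. The martingale part of $\ep^{-1}(U-I)$ has a bounded integrand, and its drift is at most $C+C\|\xi\|_{1/4}(1-t)^{-3/4}$. This proves the bound on $\cN$.

By linearity, $\|\xi-\xi^0\|_\infty\le C\|B-W\|_{1/4}$. The right side is $O(\ep)$ in $L^4$, because $|\sigma-I|\le C\ep|\xi|$ and
\begin{equation}\label{beta}
\ep^{-1}|\beta|\le C\ep(1+|\xi|^2).
\end{equation}
The estimate (\ref{closeness}) follows from (\ref{coefficients}) and the bound on $K_t$.

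(2) Let $s<1$ and $\Lambda_s=\{\max_{t\le s}|X_t|<r\}$. By It\^o's formula and Girsanov's theorem, the density of $\nu^\la_{x,y}|_{\fF_s}$ with respect to $P|_{\fF_s}$ on $\Lambda_s$ is
$$\frac{\psi(0,x)}{p(\ep^2,x,y)}\cdot\frac{p(\ep^2(1-s),\gamma(s),y)}{\psi(s,\gamma(s))}\exp\int_0^sV\,dt .$$
Taylor's formula for $t\mapsto d(z,c(t))^2$ gives $d(z,y)^2/(2(1-s))=\phi(s,z)+O(1-s)$. By (F4), the second quotient is therefore bounded as $s\to1$. It tends to $(2\pi\ep^2)^{-n/2}$, since $X_s\to0$. Dominated convergence finishes the proof.
\end{proof}

For $G=f(\xi_{t_1},\dots,\xi_{t_m})$ with $f\in C_b^\infty$ and $t_i<1$, define $\nabla G\in H$ by
$$\nabla_hG=(\nabla G,h)=\sum_i\ip{\partial_if}{(\sigma Uh)(t_i)} .$$
On $\cT(c,r)$ we have $\nabla=\ep D$. For admissible $h$,
\begin{equation}\label{ibp}
\EE[\nabla_hG]=\EE\left[G\int_0^1\ip{Sh}{dW}\right].
\end{equation}
This follows by Bismut's argument \cite{bismut}. Replace $W$ in (\ref{sde}) by $\int e^{-\alpha\ep\omega(Y)}dW+\alpha\int Sh\,dt$. By (\ref{Y}), the derivative of the solution at $\alpha=0$ is $Y$. The rotation preserves the Wiener measure, so differentiating Girsanov's formula gives (\ref{ibp}).

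Consequently $\nabla$ is closable. Let $\DD$ be the domain of its closure, with the graph norm. Let $\DD_s$ be the closure in $\DD$ of the cylindrical functions with all $t_i\le s$. Formula (\ref{ibp}) and the analogues of (F1) and (F2) hold in $\DD$. For $\ep=0$ we write $\nabla^0$ and $\DD^0$. Note that $S_0\nabla^0$ is the usual Malliavin derivative.

Let $\mathbb A$ be the closed subspace of all $a\in L^2([0,1],\DD^n)$ with $a_s\in\DD_s^n$ for a.e.\ $s$. Norms of processes include integration in time. Put
$$\hat\nabla_ha_s=\nabla_ha_s+\ep\omega(Y_s)a_s ,$$
so that $\|\hat\nabla a-\nabla a\|\le C\ep\|a\|$.

\begin{lem}\label{ito integral}
A random variable $G=\EE[G]+\int_0^1\ip{a_s}{dW_s}$ in $L^2(P)$ belongs to $\DD$ if and only if $a\in\mathbb A$. In that case, for admissible $h$,
\begin{equation}\label{derivative of integral}
\nabla_hG=\int_0^1\ip{a_s}{(Sh)(s)}ds+\int_0^1\ip{\hat\nabla_ha_s}{dW_s}.
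\end{equation}
If moreover $a=0$ on $(t,1]$, then $G\in\DD_t$.
\end{lem}

\begin{proof}
For $t<1$ we have
$$W_t=\int_0^t\sigma^{-1}\Bigl(d\xi+\frac{\xi}{1-s}ds-\ep^{-1}\beta\,ds\Bigr).$$
The left-point Riemann sums are smooth cylindrical functions which, with their derivatives, grow at most linearly. So they lie in $\DD^n_t$. In their derivatives, write
$$Y_{s'}-Y_s=\{(\sigma U)_{s'}-(\sigma U)_s\}h(s)+(\sigma U)_{s'}\{h(s')-h(s)\}.$$
As functionals of $h$, the terms containing $h(s)$ are Riemann sums of $H$-valued It\^o or Lebesgue integrals with bounded continuous integrands. The terms containing $h(s')-h(s)$ converge boundedly in $H$. Thus the derivatives converge in $L^2(P,H)$, and $W_t\in\DD_t^n$. For admissible $h$, by (\ref{Y}), the limit is
\begin{align*}
\nabla_hW_t&=\int_0^t\sigma^{-1}\Bigl(dY+\frac Y{1-s}ds-\partial_Y\beta\,ds-\ep(\partial_Y\sigma)dW\Bigr)\\
&=\int_0^t\{Sh\,ds-\ep\omega(Y)dW\}.
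\end{align*}

The product rule now gives (\ref{derivative of integral}) for $a=f1_{(s,t]}$, where $f$ is cylindrical with times at most $s$. Such processes span a dense subspace of $\mathbb A$, as one sees by shifting $a$ to the right and averaging over short intervals. For deterministic $h$, (\ref{derivative of integral}) reads
\begin{equation}\label{H valued}
\nabla G=S^*a+\int_0^1\ip{\hat\nabla a_s}{dW_s}.
\end{equation}
By (\ref{S bounds}) and the It\^o isometry, $\bigl|\|\nabla G\|-\|\nabla a\|\bigr|\le C\|a\|$. Hence $(\EE[G],a)\mapsto G$ is an isomorphism from $\RR\oplus\mathbb A$ onto a closed subspace of $\DD$, on which all the assertions hold.

This subspace contains every cylindrical $G$. Indeed, by the Markov property, for $t_i<s<t_{i+1}$ we have $\EE[G|\fF_s]=f_s(\xi_{t_1},\dots,\xi_{t_i},\xi_s)$ with $f_s$ bounded in $C_b^\infty$. It\^o's formula then gives $a_s=\sigma\,\partial_{i+1}f_s$, so $a\in\mathbb A$. Therefore the subspace is all of $\DD$.
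\end{proof}

Let $\Pi_k$ be the projection onto the $k$-th Wiener chaos of $W$, and let $\Pi_{\ge k}=\sum_{l\ge k}\Pi_l$. Let $\cP_k$ be the sum of the chaoses of order at most $k$. By hypercontractivity and duality, Hilbert space valued random variables satisfy
\begin{equation}\label{hyper}
\|\Pi_ku\|_{L^4}\le C_k\|u\|,\qquad\|\Pi_ku\|\le C_k\|u\|_{L^{4/3}}.
\end{equation}
We do not compare $\DD$ with $\DD^0$ directly. The next proposition serves instead.

\begin{pro}\label{chaos}
For $G\in\DD$ and $k\ge0$,
\begin{align}
\|\cN G\|&\le C\|G\|_\DD,\label{weight}\\
k\|\Pi_{\ge k}G\|^2&\le4(1+C\ep)^k\|\nabla G\|^2,\label{tightness}\\
\|\Pi_k\nabla G-\nabla^0\Pi_{k+1}G\|&\le C_k\ep\|G\|.\label{dual comparison}
\end{align}
Moreover $\cP_k\subset\DD$, and
\begin{equation}\label{comparison}
\|\nabla G-\nabla^0G\|\le C_k\ep\|G\|\qquad(G\in\cP_k).
\end{equation}
\end{pro}

\begin{proof}
Let $a$ be the It\^o integrand of $G$. Put $\tilde\nabla=(S^{-1})^*\nabla$ and $q_s=(S^{-1})^*\hat\nabla a_s$. For deterministic $\varphi\in L^2$, the process $h=S^{-1}\varphi$ is admissible. The variable $(q_s,\varphi)=\hat\nabla_ha_s$ is $\fF_s$-measurable, and it vanishes if $\varphi=0$ on $[0,s]$. So $q_s$ is $\fF_s$-measurable and supported in $[0,s]$. Thus (\ref{derivative of integral}) becomes
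$$(\tilde\nabla G)(t)=a_t+\int_t^1q_s(t)\,dW_s .$$
This gives the COH formula and an energy identity:
\begin{equation}\label{coh}
a_t=\EE[(\tilde\nabla G)(t)|\fF_t],\qquad\|\tilde\nabla G\|^2=\|a\|^2+\|q\|^2 .
\end{equation}
As in \cite{chl}, apply the first formula to $G^2$, and It\^o's formula to $m_t\log m_t$ with $m_t=\EE[G^2|\fF_t]$. We obtain
$$\operatorname{Ent}_P(G^2)\le2\|\tilde\nabla G\|^2\le8\|\nabla G\|^2 .$$
The entropy inequality $\EE[fG^2]\le\operatorname{Ent}_P(G^2)+\|G\|^2\log\EE[e^f]$ and Lemma~\ref{moments} now prove (\ref{weight}).

Since $\|\tilde\nabla a\|\le\|q\|+C\ep\|a\|$, the energy identity implies
$$\|a\|^2+\|\tilde\nabla a\|^2\le(1+C\ep)\|\tilde\nabla G\|^2 .$$
We claim that $k\|\Pi_{\ge k}G\|^2\le(1+C\ep)^k\|\tilde\nabla G\|^2$. This is trivial for $k=0$. If it holds for $k$, apply it to the components of $a_s$. As $\|\Pi_{\ge k+1}G\|=\|\Pi_{\ge k}a\|\le\|a\|$, we get
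$$(k+1)\|\Pi_{\ge k+1}G\|^2\le(1+C\ep)^k\|\tilde\nabla a\|^2+\|a\|^2\le(1+C\ep)^{k+1}\|\tilde\nabla G\|^2 .$$
This proves the claim, and (\ref{tightness}) follows from (\ref{S bounds}).

By (\ref{H valued}) and its analogue for $\ep=0$, with $\Pi_{-1}=0$,
$$\Pi_k\nabla G-\nabla^0\Pi_{k+1}G=\Pi_k(S-S_0)^*a+\int_0^1\ip{\Pi_{k-1}\hat\nabla a_s-\nabla^0\Pi_ka_s}{dW_s}.$$
The first term has norm at most $C_k\ep\|a\|$, by (\ref{closeness}), (\ref{hyper}) and H\"older's inequality. So (\ref{dual comparison}) follows by induction.

Finally, if $G\in\cP_k$, then $a_s\in\cP_{k-1}^n$. By induction and Lemma~\ref{ito integral}, the $\fF_t$-measurable elements of $\cP_k$ embed boundedly in $\DD_t$. Moreover,
$$\nabla G-\nabla^0G=(S-S_0)^*a+\int_0^1\ip{\hat\nabla a_s-\nabla^0a_s}{dW_s},$$
and (\ref{comparison}) follows by induction in the same way.
\end{proof}

\section{Harmonic approximation in a tube}

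Write $T=T_c$. For fixed $\ep>0$, the functions $\rho^{\pm1/2}$ are bounded and Lipschitz in the uniform norm. Put
$$Z_\ep=-\nabla\log\rho,\qquad Z_0=T\xi^0,\qquad\sd_\ep G=\nabla G+\tfrac12Z_\ep G .$$
Then $(Z_\ep,h)=-\ep\int_0^1\ip{\partial V(t,X_t)}{\sigma Uh}dt$. By (\ref{V0}) and Lemma~\ref{moments},
\begin{equation}\label{Z}
\begin{gathered}
|Z_\ep|\le C(1+\|\xi\|_\infty),\qquad|Z_\ep-T\xi|\le C\ep\cN(1+\|\xi\|_\infty),\\
\|Z_\ep-Z_0\|_{L^4}\le C\ep .
\end{gathered}
\end{equation}
In particular $\|\sd_\ep G\|\le C\|G\|_\DD$. Let $\DD(\eta)$ be the set of $G\in\DD$ that vanish on $\{\|X\|_\infty\ge\eta\}$. For $\ep=0$ this is all of $\DD^0$.

\begin{lem}\label{transfer}
Let $\ep>0$ and $\eta\le r/3$. The $L^2$-isometry $F\mapsto G=(A\rho)^{1/2}F$ maps $H_0^{1,2}(\cT(c,\eta))$ onto $\DD(\eta)$, and $\la^{-1}\|DF\|^2=\|\sd_\ep G\|^2$.
\end{lem}

\begin{proof}
Let $\chi=\theta(\|X\|_\infty/\eta)$ and let $f$ be cylindrical. Define $\chi_m$ like $\chi$, but with the maximum taken over a finite set of times. Let these sets contain the times of $f$ and increase to a dense set. Then $\chi_mf$ is a Lipschitz cylindrical function on both spaces, with derivatives bounded uniformly in $m$.

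On $\cT(c,r)$ the two measures have bounded densities with respect to each other, and $\nabla(\chi_mf)=\ep D(\chi_mf)$. At a path outside $\cT(c,r)$, the function $\chi_m$ vanishes for large $m$. Taking weak limits, we see that $\chi f$ belongs to both Sobolev spaces, with $\nabla(\chi f)=\ep D(\chi f)$.

Now let $F$ belong to either space and vanish outside $\cT(c,\eta)$. If cylindrical functions $f_m$ converge to $F$ in that space, then $\chi f_m\to F$ in both. It remains to apply the product rule to $\rho^{\pm1/2}$.
\end{proof}

\begin{lem}\label{coercivity}
Suppose that $\|(I+T)^{-1}\|\le L$. There is $\eta_0\in(0,r/3]$, depending only on $M$ and $L$, such that for all small $\ep\ge0$,
$$\|G\|_\DD\le C(\|\sd_\ep G\|+\|G\|)\qquad(G\in\DD(\eta_0)).$$
\end{lem}

\begin{proof}
Let $\ell(w)$ be one coordinate of $w(t)$ at a fixed time $t$. Let $h_1\in H$ be the piecewise linear path that represents $\ell$. Put $h_0=(I+T)^{-1}h_1$, so that $h_0=h_1-Th_0$ and $\dot h_0$ has bounded variation. We have
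$$\ell(\xi)=\int_0^1\ip{\dot h_0}{d\xi}+(T\xi,h_0)=\int_0^1\Bigl\langle S_0h_0,\,d\xi+\frac\xi{1-s}ds\Bigr\rangle+(T\xi,h_0).$$
The first equality holds for paths in $H$ and extends by continuity in the uniform norm. The two integrals differ by $\int_0^1d\{\ip{h_0}\xi/(1-s)\}=0$.

The process $h=S^{-1}(\sigma S_0h_0)$ is admissible, and $|h-h_0|\le C\ep\cN$ by (\ref{closeness}). Put $\Xi=\int_0^1\ip{Sh}{dW}+(Z_\ep,h)$. By (\ref{sde}),
$$\Xi=\ell(\xi)-\ep^{-1}\int_0^1\ip{S_0h_0}\beta ds+(Z_\ep,h)-(T\xi,h_0).$$
Hence $|\Xi|\le C\cN$. Also, by (\ref{beta}) and (\ref{Z}),
$$|\Xi-\ell(\xi)|\le C(\ep+\|X\|_\infty)\cN .$$
For cylindrical $G$, formula (\ref{ibp}) applied to $\ell(\xi)G^2$ gives
$$\EE[\Xi\,\ell(\xi)G^2]=\EE[G^2\nabla_h\ell(\xi)]+2\EE[\ell(\xi)G\,(\sd_\ep G,h)].$$
By (\ref{weight}), this extends to all $G\in\DD$. For $G\in\DD(\eta)$ it yields
$$\|\ell(\xi)G\|\le C(\|\sd_\ep G\|+\|G\|)+C(\ep+\eta)\|G\|_\DD .$$

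We have $\|\xi\|_\infty\le\sum_\ell|\ell(\xi)|+m^{-1/4}\cN$, where the sum runs over all coordinates at the times $i/m$. So (\ref{Z}) and (\ref{weight}) give
\begin{align*}
\|G\|_\DD&\le\|\sd_\ep G\|+C\|G\|+C\bigl\|\|\xi\|_\infty G\bigr\|\\
&\le Cm(\|\sd_\ep G\|+\|G\|)+C\{m(\ep+\eta)+m^{-1/4}\}\|G\|_\DD .
\end{align*}
Choose $m$ large, and then $\eta$ and $\ep$ small.
\end{proof}

Define $\cL_c=\sd_0^*\sd_0$ on $\bigcup_k\cP_k$. If $c$ is nondegenerate, Lemma~\ref{coercivity} shows that the form $\|\sd_0G\|^2$ is closed on $\DD^0$. We then also write $\cL_c$ for its self-adjoint operator.

The spectrum of this operator is well known (compare \cite[Theorem 2.50]{aida25}), and we recall the computation. The coordinates $u_i$ of $\xi^0$ in an orthonormal eigenbasis of $T$ are independent standard Gaussian variables. The components of $\sd_0$ are $\partial_i+\frac12(\mu_i-1)u_i$. After conjugation by $e^{-u_i^2/4}$, the $i$-th component contributes the operator
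$$-\partial_i^2+\tfrac14\mu_i^2u_i^2-\tfrac12\mu_i\quad\text{in }L^2(du_i).$$
For $\mu_i\ne0$, its eigenvalues are $\max(-\mu_i,0)+k|\mu_i|$, $k\ge0$. Before conjugation, its eigenfunctions are the Hermite polynomials in $|\mu_i|^{1/2}u_i$ multiplied by
$$\Omega_i=|\mu_i|^{1/4}e^{-(|\mu_i|-1)u_i^2/4}.$$
Since $\sum|\mu_i-1|<\infty$, the product $\Omega=\prod_{\mu_i\ne0}\Omega_i$ converges in $\DD^0$ and is positive. So for nondegenerate $c$, the products of $\Omega$ with finitely many of these polynomials form an orthogonal eigenbasis of $\cL_c$, with eigenvalues (\ref{levels}). In particular, $\spec\cL_c=\Sigma_c$.

Put $\Theta_K=\sum_k\theta(k/K)\Pi_k$ for $K\ge3$. In the next lemma $c$ may be degenerate.

\begin{lem}\label{quasimode}
$(1)$ Let $G\in\DD^0$ and $f\in L^2(P)$ satisfy $(\sd_0G,\sd_0G')=(f,G')$ for all $G'\in\DD^0$. Then
$$\|\cL_c\Theta_KG-\Theta_Kf\|\le CK^{-1/2}\|G\|_{\DD^0}.$$

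\noindent$(2)$ Let $\chi=\theta(2\|X\|_\infty/\eta)$ and $G\in\cP_k$. Then $\chi G\in\DD(\eta)$ and $\|\chi G-G\|\le C_{k,\eta}\ep\|G\|$. For all $G'\in\DD$,
$$|(\sd_\ep(\chi G),\sd_\ep G')-(\cL_cG,G')|\le C_{k,\eta}\,\ep\|G\|(\|\sd_\ep G'\|+\|G'\|).$$
\end{lem}

\begin{proof}
(1) The operator $\sd_0$ maps the $k$-th chaos into the chaoses of order $k\pm1$, with norm at most $C\sqrt{k+1}$. So $\Pi_l\cL_c\Pi_k$ vanishes for $|l-k|>2$ and has norm at most $C(k+1)$. Testing against the $l$-th chaos gives $\Pi_lf=\sum_k\Pi_l\cL_c\Pi_kG$. Hence
$$\Pi_l(\cL_c\Theta_KG-\Theta_Kf)=\sum_{|k-l|\le2}\{\theta(k/K)-\theta(l/K)\}\Pi_l\cL_c\Pi_kG .$$
The factor in braces is $O(1/K)$, and it vanishes unless $K-2\le k\le2K+2$. So the norm in question is at most $C\|\Pi_{\ge K-2}G\|\le CK^{-1/2}\|G\|_{\DD^0}$.

(2) We have $|1-\chi|\le C_\eta\ep\cN$ and $|\nabla\chi|\le C_\eta\ep$. Together with (\ref{hyper}), (\ref{comparison}) and (\ref{Z}), this gives
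$$\|\chi G-G\|+\|\sd_\ep(\chi G)-\sd_0G\|\le C_{k,\eta}\ep\|G\| .$$
The vector $u=\sd_0G$ has chaos order at most $k+1$, and $\|u\|\le C_k\|G\|$. So (\ref{dual comparison}), (\ref{hyper}) and (\ref{Z}) give
$$|(u,\sd_\ep G')-(\sd_0^*u,G')|\le C_k\ep\|G\|\|G'\| .$$
The two estimates prove (2).
\end{proof}

By Lemma~\ref{transfer}, we regard $L^2(\cT(c,\eta))$ as a subspace of $L^2(P)$. Bounded operators on a subspace are always extended by zero on its orthogonal complement.

\begin{pro}\label{local theorem}
Let $c$ range over the geodesics with length at most $L$ and $\|(I+T_c)^{-1}\|\le L$.

\noindent$(1)$ There is $\la_0$ such that, for $\la\ge\la_0$ and $F\in H_0^{1,2}(\cT(c,\eta_0))$,
$$\la\|d_\infty(\cdot,c)F\|^2\le C\|F\|_\la^2 .$$

\noindent$(2)$ For each $\eta\in(0,\eta_0]$, uniformly in $c$,
$$\lim_{\la\to\infty}\bigl\|(1+\cL^\la_{\cT(c,\eta)})^{-1}-(1+\cL_c)^{-1}\bigr\|=0 .$$
In particular, $\inf\spec\cL^\la_{\cT(c,\eta)}\to\kappa(c)$ uniformly in $c$.
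\end{pro}

\begin{proof}
On the tube, $\sqrt\la\,d_\infty(\gamma,c)=\|\xi\|_\infty\le\cN$. So (1) follows from (\ref{weight}) and Lemmas~\ref{transfer} and \ref{coercivity}.

Call the two resolvents $R_\ep$ and $R_0$. By Lemma~\ref{coercivity} and (\ref{tightness}), for $\ep\le1/K$,
\begin{equation}\label{tails}
\|R_\ep(1-\Theta_K)\|+\|(1-\Theta_K)R_0\|\le CK^{-1/2}.
\end{equation}
Let $\|f\|\le1$ and $G=\Theta_KR_0f\in\cP_{2K}$. Lemma~\ref{quasimode} (1) gives
$$\|(1+\cL_c)G-\Theta_Kf\|\le CK^{-1/2}.$$
Apply Lemma~\ref{quasimode} (2) with $G'=\chi G-R_\ep(1+\cL_c)G\in\DD(\eta)$. We obtain
\begin{align*}
\|\sd_\ep G'\|^2+\|G'\|^2&=(\sd_\ep(\chi G),\sd_\ep G')+(\chi G,G')-((1+\cL_c)G,G')\\
&\le C_{K,\eta}\ep(\|\sd_\ep G'\|+\|G'\|).
\end{align*}
So $\|G'\|\le C_{K,\eta}\ep$, and therefore $\|\Theta_KR_0f-R_\ep\Theta_Kf\|\le CK^{-1/2}+C_{K,\eta}\ep$. By (\ref{tails}), a bound of the same form holds for $\|R_0-R_\ep\|$. Let $\ep\to0$ and then $K\to\infty$.
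\end{proof}

\begin{pro}\label{degenerate}
Let $c$ be a degenerate geodesic from $x$ to $y$ in $\cD$, and let $E\ge\kappa(c)$. Then $\operatorname{dist}(E,\spec\cL^\la)\to0$.
\end{pro}

\begin{proof}
Let $\delta>0$, and let $u'\in\RR^d$ collect the $u_i$ with $\mu_i=0$. Choose $\varphi\in C_c^\infty(\RR^d)$ with $\|(-\Delta+\kappa(c)-E)\varphi\|<\delta\|\varphi\|$ in $L^2(du')$. Apply Lemma~\ref{quasimode} (1) to $e^{|u'|^2/4}\varphi(u')\Omega$ with $K$ large. This gives $G\in\cP_{2K}$ with $\|(\cL_c-E)G\|<\delta\|G\|$.

Take $\eta\le r/6$ with $\cT(c,2\eta)\subset P_{x,y}(\cD)$. Let $F$ correspond to $\chi G$ under Lemma~\ref{transfer}. For large $\la$ and all $F'\in H_0^{1,2}(P_{x,y}(\cD))$,
$$|\la^{-1}(DF,DF')-E(F,F')|\le2\delta\|F\|\|F'\|_\la .$$
Indeed, by (F1) the left side does not change when $F'$ is multiplied by $\theta(d_\infty(\cdot,c)/\eta)$, and then Lemma~\ref{quasimode} (2) applies. Thus $\|(\cL^\la-E)(1+\cL^\la)^{-1/2}F\|\le2\delta\|F\|$. By the spectral theorem, some $E'\in\spec\cL^\la$ satisfies $|E'-E|\le2\delta\sqrt{1+E'}$. Since $\delta$ is arbitrary, the assertion follows.
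\end{proof}

\section{Estimates away from geodesics}

Let $\eta_0$ be the radius in Proposition~\ref{local theorem} for $L=2$. Fix $r_1>0$ such that $4r_1\le\eta_0$, $3r_1$ is less than the injectivity radius, and all geodesics of length at most $3r_1$ satisfy the hypotheses of that proposition with $L=2$.

Let $\osc_I=\osc_I(\gamma)$ be the diameter of $\gamma(I)$. When $\osc_I\le3r_1$, let $\dev_I$ be the uniform distance from $\gamma^I$ to the minimal geodesic with the same end points. This function is Lipschitz, and $\dev_I\le2\osc_I$. Let $\mathcal I$ be the family of unions of two adjacent dyadic intervals of equal length in $[0,1]$. We say that $\gamma$ is \emph{$\delta$-straight} if
$$\dev_I\le\delta|I|^{1/8}\quad\text{for every }I\in\mathcal I\text{ with }\osc_I\le r_1 .$$

\begin{lem}\label{bends}
Let $\mathcal B_\delta$ be the set of paths that are not $\delta$-straight. For large $\la$ and all $F\in H^{1,2}$,
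$$\|1_{\mathcal B_\delta}F\|^2\le C_\delta\la^{-2}(\|DF\|^2+\|F\|^2).$$
\end{lem}

\begin{proof}
For $I\in\mathcal I$, put $\delta_I=\delta|I|^{1/8}$ and
$$\chi_I=\theta(\osc_I/r_1)\{1-\theta(2\dev_I/\delta_I)\}.$$
Every path in $\mathcal B_\delta$ has $\chi_I=1$ for some $I$. Where $\chi_I\ne0$, we have $\delta_I/2<\dev_I<\eta_0$. By (F2), $|D_I\chi_I|^2\le C_\delta|I|^{3/4}$.

Condition on the path outside $I$. By (F3) and Proposition~\ref{local theorem} (1) with parameter $\la/|I|$,
$$\frac\la{|I|}\,\frac{\delta_I^2}4\,\|\chi_IF\|^2\le C\bigl(\la^{-1}\|D_I(\chi_IF)\|^2+\|\chi_IF\|^2\bigr).$$
Since $\delta_I^2/|I|=\delta^2|I|^{-3/4}\ge\delta^2$, the last term can be absorbed for large $\la$, uniformly in $I$. Hence
$$\|\chi_IF\|^2\le C_\delta\la^{-2}\bigl(|I|^{3/4}\|D_IF\|^2+|I|^{3/2}\|F\|^2\bigr).$$
There are at most $2^{l+1}$ intervals of length $2^{-l}$ in $\mathcal I$. They split into two families, each with pairwise disjoint interiors. So their total contribution is at most
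$$C_\delta\la^{-2}\bigl(2^{-3l/4}\|DF\|^2+2^{-l/2}\|F\|^2\bigr).$$
Sum over $l\ge0$.
\end{proof}

Put $I_l=[1-2^{-l},1]$ for $l\ge0$. The next lemma is deterministic.

\begin{lem}\label{straight paths}
Let $m\ge1$ and $L_m=2^mr_1/16$. Let $\gamma_k\in P_{x,y}(\cD)$ be $\delta_k$-straight, with $\delta_k\to0$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $\gamma_k$ converges to an element of $\cG$ of length at most $2L_m$.
\item[{\rm(b)}] For suitable $l_k\ge0$, the paths $\gamma_k^{I_{l_k}}$ converge to a geodesic in $\overline\cD$ that ends at $y$ and has length in $[L_m,2L_m]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma$ be $\delta$-straight with $\delta<r_1/300$. Suppose that $I\in\mathcal I$ has halves $J,J'$ and that $\osc_I\le r_1$. Comparison with the minimal geodesic gives
\begin{equation}\label{halves}
\osc_J\le\tfrac12\osc_I+2\delta|I|^{1/8},\qquad\osc_{J'}\le\osc_J+4\delta|I|^{1/8}.
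\end{equation}
We claim that, for any adjacent dyadic intervals $J,J'$ of equal length,
\begin{equation}\label{propagation}
\osc_J\le r_1/4\quad\Longrightarrow\quad\osc_{J\cup J'}\le r_1 .
\end{equation}
By symmetry, let $J'$ lie to the right of $J$. If the claim fails, there is $t\in J'$ such that $\gamma$ has oscillation exactly $r_1$ on $J^*=[\min J,t]$. For $2^{-i}\le|J|$, let $J_i$ be the last dyadic interval of length $2^{-i}$ contained in $J^*$. Then $J_{i+1}$ is either the right half of $J_i$ or the right neighbor of that half. All these intervals lie in $J^*$, so (\ref{halves}) gives
$$\osc_{J_{i+1}}\le\tfrac12\osc_{J_i}+6\delta2^{-i/8}.$$
Consecutive $J_i$ intersect, and their union is dense in $J^*$. Therefore
$$r_1\le\sum_i\osc_{J_i}\le2\osc_J+150\delta<r_1,$$
which is a contradiction. This proves (\ref{propagation}).

Let $i_k\ge0$ be the least integer with $\osc_{I_{i_k}}(\gamma_k)\le r_1/8$, and put $l_k=\max(i_k-m,0)$. Then $I_{l_k}$ consists of at most $2^m$ dyadic cells of length $2^{-i_k}$. We may assume that the number of cells does not depend on $k$. If there is only one cell, then $i_k=0$ and $\dev_{[0,1]}\le\delta_k$, so (a) holds.

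Otherwise, start from the last cell and move to the left, using (\ref{propagation}) and (\ref{halves}) in turn. For large $k$, every cell has oscillation at most $r_1/8+2^{m+2}\delta_k\le r_1/4$. On the union of any two neighboring cells, $\gamma_k$ is then within $\delta_k$ of a minimal geodesic. So a subsequence of $\gamma_k^{I_{l_k}}$ converges uniformly. The limit is geodesic on overlapping intervals, hence is a geodesic. Its length per cell is at most $r_1/8$.

If $l_k=0$ infinitely often, we have (a). If not, there are $2^m$ cells, and by the minimality of $i_k$ the length per cell is at least $r_1/16$. This is (b).
\end{proof}

\begin{lem}\label{window}
Let $c$ be a geodesic with $c(1)=y$ and $\kappa(c)>b\ge0$. There are $\eta_c>0$ and $\la_c$ with the following property. If $\la\ge\la_c$, $l\ge0$, and $F\in H^{1,2}$ vanishes outside $\{d_\infty(\gamma^{I_l},c)<\eta_c\}$, then $\|DF\|^2\ge\la b\|F\|^2$.
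\end{lem}

\begin{proof}
The points conjugate to $y$ along $c$ are isolated. So for some small $s\ge0$, the geodesic $c'=c^{[s,1]}$ is nondegenerate and $\kappa(c')>b$. By the inverse function theorem, each $z$ in a small closed ball around $c(s)$ is joined to $y$ by a nondegenerate geodesic $c_z$. It depends continuously on $z$, with $c_{c(s)}=c'$, and we may assume $\min_z\kappa(c_z)>b$. By Proposition~\ref{local theorem} (2), there are $\eta$ and $\la_c$ such that $\cL^\la_{\cT(c_z,\eta)}\ge b$ for all these $z$ and all $\la\ge\la_c$.

Let $I=[1-2^{-l}(1-s),1]$. If $\eta_c$ is small, then $d_\infty(\gamma^{I_l},c)<\eta_c$ implies that $z=\gamma(\min I)$ lies in the ball and that $\gamma^I\in\cT(c_z,\eta)$. Since $\la/|I|\ge\la_c$, (F3) gives $\|D_IF\|^2\ge\la b\|F\|^2$.
\end{proof}

Define
$$\kappa_*=\min\bigl(\kappa_\infty,\ \inf\{\kappa(c)~|~c\in\cG\text{ is degenerate}\}\bigr),\qquad\cG_b=\{c\in\cG~|~\kappa(c)\le b\}.$$
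For $b<\kappa_\infty$, the lengths in $\cG_b$ are bounded, so $\cG_b$ is compact. For $b<\kappa_*$, its elements are nondegenerate and hence isolated in $\cG$, so $\cG_b$ is finite.

\begin{pro}\label{exterior}
Let $0\le b<\kappa_*$ and $\eta>0$. Put
$$\cO=\{\gamma\in P_{x,y}(\cD)~|~d_\infty(\gamma,c)>\eta\text{ for all }c\in\cG_b\}.$$
Then $\liminf_{\la\to\infty}\inf\spec\cL^\la_\cO\ge b$.
\end{pro}

\begin{proof}
Choose $m\ge1$ such that $\kappa(c)>b$ for all geodesics $c$ in $\overline\cD$ that end at $y$ and have length at least $L_m$. Let $\mathcal K_1$ be the set of those with length in $[L_m,2L_m]$. Let $\mathcal K_0$ be the set of $c\in\cG\setminus\cG_b$ of length at most $2L_m$. Both sets are compact. Cover each of them by finitely many balls $\{d_\infty(\cdot,c_i)<\eta_i\}$ centered in that set, with $2\eta_i\le\min(\eta_{c_i},r_1/64)$. Put
$$\phi_{il}(\gamma)=\theta\bigl(d_\infty(\gamma^{I_l},c_i)/\eta_i\bigr),$$
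where $l=0$ for the balls covering $\mathcal K_0$, and $l\ge0$ is arbitrary for those covering $\mathcal K_1$. By Lemma~\ref{straight paths}, there is $\delta>0$ such that every $\delta$-straight path in $\cO$ has $\phi_{il}=1$ for some $(i,l)$.

These functions have bounded overlap. To see this, let $c_i\in\mathcal K_1$ have length $L'$, and suppose that $\phi_{il}(\gamma)\ne0$. Let $s$ be the least number with $d(\gamma(1-s),y)=r_1/32$. Then $r_1/64\le2^lL's\le3r_1/64$. For given $\gamma$ and $i$, this leaves at most two values of $l$.

It follows that the functions $\chi_{il}=\phi_{il}/\max(1,\sum\phi_{i'l'}^2)^{1/2}$ are uniformly Lipschitz. By (F1) and (F2), $\sum|D\chi_{il}|^2\le C$. Also $\sum\chi_{il}^2\le1$, with equality on $\cO\setminus\mathcal B_\delta$. For $F\in H_0^{1,2}(\cO)$ and large $\la$, Lemma~\ref{window} gives
$$\sqrt{\la b}\,\bigl(\|F\|-\|1_{\mathcal B_\delta}F\|\bigr)\le\Bigl(\sum_{i,l}\|D(\chi_{il}F)\|^2\Bigr)^{1/2}\le\|DF\|+C\|F\| .$$
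By Lemma~\ref{bends}, we conclude that $(\sqrt{\la b}-C)\|F\|\le(1+C\la^{-1/2})\|DF\|$.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~$\ref{main theorem}$]
Let $0\le b<\kappa_*$. By Assumption~\ref{assumption}, we can choose $\eta$ so small that the tubes $\cT(c,2\eta)$, $c\in\cG_b$, have disjoint closures, lie in $P_{x,y}(\cD)$, and are covered by Proposition~\ref{local theorem}. Let $\cT$ be their union, and let $\cO$ be as in Proposition~\ref{exterior}. By Lemma~\ref{transfer}, we embed $L^2(P_{x,y}(\cD))$ isometrically in
$$\Bigl(\bigoplus_{c\in\cG_b}L^2(P)\Bigr)\oplus L^2(P_{x,y}(\cD)\setminus\cT).$$
We claim that, for every continuous $f$ with compact support in $(-\infty,b)$,
\begin{equation}\label{norm convergence}
\lim_{\la\to\infty}\Bigl\|f(\cL^\la)-\bigoplus_{c\in\cG_b}f(\cL_c)\Bigr\|=0 .
\end{equation}

Put $\chi=\sum_{c\in\cG_b}\theta(d_\infty(\cdot,c)/\eta)$, $R=(1+\cL^\la)^{-1}$ and $R_\cT=(1+\cL^\la_\cT)^{-1}$. For $F=Ru$ and $F'=R_\cT u'$, the product rule gives
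$$((\chi R-R_\cT\chi)u,u')=\la^{-1}\{(F\,D\chi,DF')-(DF,F'D\chi)\}.$$
Since $|D\chi|$ is bounded, $\|\chi R-R_\cT\chi\|\le C\la^{-1/2}$. The same holds with $1-\chi$ and $\cO$ in place of $\chi$ and $\cT$. Approximating $f(E)$ uniformly on $[0,\infty)$ by polynomials in $(1+E)^{-1}$ without constant term, we obtain
$$f(\cL^\la)=f(\cL^\la_\cT)\chi+f(\cL^\la_\cO)(1-\chi)+o(1)$$
in operator norm. The second term vanishes for large $\la$, by Proposition~\ref{exterior}. By Proposition~\ref{local theorem} (1), $\|(1-\chi)f(\cL^\la_\cT)\|=O(\la^{-1/2})$. So $f(\cL^\la)=f(\cL^\la_\cT)+o(1)$, and Proposition~\ref{local theorem} (2) proves (\ref{norm convergence}).

Below $b$, the spectrum of $\bigoplus_{c\in\cG_b}\cL_c$ is $\Sigma$, and its multiplicities are counted by $N$. Taking $f$ supported near $E$ and equal to $1$ on a smaller neighborhood, we obtain (1) for $E<\kappa_*$. (Negative $E$ need no argument.) Suppose that $\kappa_*<\kappa_\infty$. By the compactness of the sets $\cG_{b'}$ for $b'<\kappa_\infty$, some degenerate $c\in\cG$ has $\kappa(c)=\kappa_*$. Then $[\kappa_*,\infty)\subset\Sigma$, and Proposition~\ref{degenerate} completes the proof of (1).

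In (2), the condition $E_2\notin\Sigma$ therefore forces $E_2<\kappa_*$. We may assume $E_2\ge0$ and take $b\in(E_2,\kappa_*)$. By (1), fixed neighborhoods of $E_1$ and $E_2$ contain no spectrum for large $\la$. So for a suitable $f$, both operators in (\ref{norm convergence}) are the spectral projections for $(E_1,E_2)$. Orthogonal projections at distance less than $1$ have the same rank. This proves (2).

By the min-max principle,
$$e_k^\la/\la=\inf\{E~|~\operatorname{rank}1_{[0,E]}(\cL^\la)\ge k\}.$$
The set $\Sigma\cap(-\infty,\kappa_*)$ is countable. So (2) with $E_1=-1$ gives (3) with $\kappa_*$ in place of $\kappa_\infty$. If $\kappa_*<\kappa_\infty$, then $e_k\le\kappa_*$. In that case (1), applied to $k$ distinct points slightly above $\kappa_*$, also gives $\limsup e_k^\la/\la\le\kappa_*$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{corollary}$]
(1) Suppose that $\overline\cD$ contains arbitrarily long geodesics ending at $y$. A limit of their directions at $y$ then gives a ray that stays in $\overline\cD$. This settles the first case.

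Now let $\mathrm{Ric}\ge K>0$ on $\overline\cD$, and let $c$ be a geodesic of length $L$ in $\overline\cD$. The trace of $I+T_c$ on the subspace $\{\sin(\pi t)w~|~w\in\RR^n\}$ is at most $n-KL^2/\pi^2$. Hence $\kappa(c)\ge KL^2/\pi^2-n$, which tends to infinity with $L$.

(2) Every ray from $y$ is minimizing for a length greater than the radius of the ball. So it leaves $\overline\cD$, and every geodesic in $\overline\cD$ ending at $y$ is minimizing. Thus $\cG=\{c_{x,y}\}$, this geodesic lies in $\cD$, and all $\mu_i$ are positive. By (\ref{levels}), $e_1=0$ and $e_2=e_0$. If $e_0<1$ has multiplicity $m$, then $e_2=\dots=e_{m+1}=e_0$, and $N((-1,e_0+\delta))=m+1$ for small $\delta>0$. Apply Theorem~\ref{main theorem} (2) and (3).
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{counterexample}$]
We arrange that infinitely many geodesics leave $\overline\cD$ by extremely small amounts.

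Let $M_0=\RR\times(\RR/2\pi\mathbb Z)$ with the metric $du^2+\cosh^2u\,d\vartheta^2$, and let $M=M_0\times\RR$ with last coordinate $w$. Take $x=(-1,0,0)$ and $y=(1,0,0)$. The geodesics from $x$ to $y$ are $(c_j,0)$, $j\in\mathbb Z$, where $c_j$ has winding number $j$. By Clairaut's relation, $u$ increases along $c_j$ and
$$\frac{d\vartheta}{du}=\frac{\alpha_j}{\cosh u\,(\cosh^2u-\alpha_j^2)^{1/2}},$$
where $\alpha_j\in(-1,1)$ is strictly increasing in $j$ and tends to $\pm1$ as $j\to\pm\infty$.

Let $z_j=c_j(t_j)$ be the point where $c_j$ crosses $\{u=-1/2\}$. Its angle is strictly increasing in $j$ and lies in $(-1,1)$. Let $\mathcal Z$ be the closure of $\{z_j\}$. Then $c_j$ meets $\mathcal Z$ only at $z_j$, and $z_j$ is not in the closure of the union of the other $c_i$. So there are small disjoint discs $O_j$ around $z_j$ such that $c_j$ misses the closure of $\bigcup_{i\ne j}O_i$.

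Choose a smooth $\Phi_*:M_0\to[0,1]$ whose zero set is $\mathcal Z$. Choose smooth $\Phi_j:M_0\to[0,1]$ supported in $O_j$ with $\Phi_j(z_j)=1$. Put
$$\Phi=\Phi_*-\sum_js_j\Phi_j,\qquad\cD=\{|u|<2,\ -1<w<\Phi\},$$
and round off the edges of $\cD$ at $|u|=2$. The numbers $s_j\in(0,1/2)$ are taken so small that the sum converges in $C^\infty$, and they are restricted further below. Since $\Phi(z_j)<0$, we have $\cG=\emptyset$.

Fix $j\ge1$. For a closed interval $J_j$ around $t_j$ and $\delta_j>0$, consider the function $(-\delta_j-\max_{J_j}w)_+$ of a standard one dimensional Brownian bridge $w$. Its Dirichlet energy is at most $\frac12\max_{t\in J_j}t(1-t)$. Its squared norm tends to $\frac12t_j(1-t_j)$ as $J_j$ and $\delta_j$ shrink. So we can fix $J_j$ and $\delta_j$ such that its Rayleigh quotient is less than $2$. Multiplying by $\theta(2\|w\|_\infty/K_j)$ with $K_j$ large, we get a function $f_j$ whose Rayleigh quotient is still less than $2$.

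Next choose a thin tube $\cT_j$ around $c_j$ in the path space of $M_0$, and a number $\delta_j'\in(0,1/2)$. We require that every $\gamma\in\cT_j$ stays in $\{|u|<3/2\}$, avoids $O_i$ for $i\ne j$, and satisfies $\Phi_*(\gamma(t))\ge2\delta_j'$ for $t\notin J_j$. Since $M_0$ has negative curvature, $c_j$ is nondegenerate and $\kappa(c_j)=0$. By Proposition~\ref{local theorem}, there is $\la_j$ such that for $\la\ge\la_j$ some $F_{j,\la}\in H_0^{1,2}(\cT_j)$ has Rayleigh quotient at most $\la$. We may assume that $\la_j$ increases to infinity and that $K_j\la_j^{-1/2}\le\delta_j'$.

None of these choices involves the $s_i$. So we may now require
$$s_j\le\min\bigl(\delta_j',\ \delta_j\la_{j+1}^{-1/2}\bigr).$$
Let $\la_j\le\la\le\la_{j+1}$, and put $F(\gamma,w)=F_{j,\la}(\gamma)f_j(\sqrt\la\,w)$. Where $F\ne0$, we have $\|w\|_\infty<\delta_j'$ and
$$w(t)<-s_j\le\Phi(\gamma(t))\quad(t\in J_j),\qquad w(t)<\delta_j'\le\Phi(\gamma(t))\quad(t\notin J_j).$$
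Hence $F\in H_0^{1,2}(P_{x,y}(\cD))$. The measure and the derivative split over the product $M_0\times\RR$, so the Rayleigh quotients of the two factors add. Therefore $e_1^\la\le\la+2\la$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aida11}
S.~Aida, Semi-classical limit of the generalized second lowest eigenvalue of Dirichlet Laplacians on small domains in path spaces, arXiv:1110.2307.
\bibitem{aida15}
S.~Aida, Asymptotics of spectral gaps on loop spaces over a class of Riemannian manifolds, J. Funct. Anal. 269 (2015), 3714--3764.
\bibitem{aida25}
S.~Aida, Asymptotics of lowlying Dirichlet eigenvalues of Witten Laplacians on domains in pinned path groups, arXiv:2512.09419.
\bibitem{bismut}
J.-M.~Bismut, Large Deviations and the Malliavin Calculus, Progress in Mathematics 45, Birkh\"auser, 1984.
\bibitem{chl}
M.~Capitaine, E.~P.~Hsu and M.~Ledoux, Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces, Electron. Comm. Probab. 2 (1997), 71--81.
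\bibitem{cm}
A.~B.~Cruzeiro and P.~Malliavin, Renormalized differential geometry on path space: structural equation, curvature, J. Funct. Anal. 139 (1996), 119--181.
\bibitem{driver}
B.~K.~Driver, A Cameron-Martin type quasi-invariance theorem for pinned Brownian motion on a compact Riemannian manifold, Trans. Amer. Math. Soc. 342 (1994), 375--395.
\bibitem{eberle1}
A.~Eberle, Absence of spectral gaps on a class of loop spaces, J. Math. Pures Appl. 81 (2002), 915--955.
\bibitem{eberle3}
A.~Eberle, Local spectral gaps on loop spaces, J. Math. Pures Appl. 82 (2003), 313--365.
\bibitem{el}
K.~D.~Elworthy and X.-M.~Li, It\^o maps and analysis on path spaces, Math. Z. 257 (2007), 643--706.
\bibitem{et}
K.~D.~Elworthy and A.~Truman, Classical mechanics, the diffusion (heat) equation and the Schr\"odinger equation on a Riemannian manifold, J. Math. Phys. 22 (1981), 2144--2166.
\bibitem{hsu97}
E.~P.~Hsu, Integration by parts in loop spaces, Math. Ann. 309 (1997), 331--339.
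\bibitem{hsu}
E.~P.~Hsu, Stochastic Analysis on Manifolds, Graduate Studies in Mathematics 38, Amer. Math. Soc., 2002.
\bibitem{li}
X.-M.~Li, On the semi-classical Brownian bridge measure, arXiv:1607.06498.
\bibitem{lin-wu}
X.~Lin and B.~Wu, The logarithmic Sobolev inequality on the based loop space over a sphere, arXiv:2612.45752.
\bibitem{simon}
B.~Simon, Semiclassical analysis of low lying eigenvalues I. Non-degenerate minima: asymptotic expansions, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.
\bibitem{tw}
Y.~Takahashi and S.~Watanabe, The probability functionals (Onsager-Machlup functions) of diffusion processes, in: Stochastic Integrals, Lecture Notes in Math. 851, Springer, 1981, 433--463.
\end{thebibliography}
\end{document}
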